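\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{N^{-\frac{2}{n-1}}}
\newcommand{\NP}{N^{\frac{2}{n-1}}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\ins}{in}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Circumscribed Polytopes with Few Vertices]{Intrinsic Volumes of Circumscribed Polytopes with Few Vertices and Inscribed Polytopes with Few Facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A27, 52A22, 52A39, 52C17}

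\begin{abstract}
We study how well the $j$th intrinsic volume of the Euclidean ball in $\R^n$ can be approximated by a circumscribed polytope with $N$ vertices. As $N\to\infty$, the least relative error is $\frac jn\left(\ln\frac nj+O(\ln\ln n)\right)N^{-2/(n-1)}$. For inscribed polytopes with $N$ facets the same formula holds with $\ln\frac{n}{n+1-j}$ in place of $\ln\frac nj$.

We also prove bounds that are uniform in $N\ge C^n$. They give the exact order for the volume, the surface area and the mean width in both classes, and for all other intrinsic volumes outside a narrow window of indices. In particular, the least relative excess of volume or of surface area of a circumscribed polytope with $N$ vertices has order $N^{-2/(n-1)}$, with no dimensional factor.
\end{abstract}

\maketitle

\section{Introduction and main results}

A basic problem in convex geometry is to determine how closely a polytope of prescribed complexity can approximate the Euclidean unit ball $B_n$. The complexity is usually the number of vertices or of facets. The accuracy is measured by the volume, the surface area, the mean width or, more generally, an intrinsic volume $V_j$. In fixed dimension the best error has order $\NN$, and the problem is to find how the coefficient depends on $n$ and $j$.

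If the polytope must lie inside the ball or contain it, there are four cases. Inscribed polytopes with $N$ vertices and circumscribed polytopes with $N$ facets are well understood: the relative error in $V_j$ has order $j\NN$ \cite{BHK}. This paper treats the other two cases, circumscribed polytopes with $N$ vertices and inscribed polytopes with $N$ facets. Here the containment constrains the faces that are not being counted. For instance, every facet of a circumscribed polytope has to stay outside the ball, and the facets may far outnumber the vertices.

For a convex body $K$ and $1\le j\le n$, let
\[
r_j(K):=\left(\frac{V_j(K)}{V_j(B_n)}\right)^{1/j}
\]
be the radius of the ball with the same $j$th intrinsic volume. For $n\geq 2$ and $N\ge n+1$ define
\begin{align*}
\out_j(n,N)&:=\inf\{\ln r_j(Q):\ Q\supset B_n\text{ is a polytope with at most $N$ vertices}\},\\
\ins_j(n,N)&:=\inf\{-\ln r_j(P):\ P\subset B_n\text{ is an $n$-polytope with at most $N$ facets}\}.
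\end{align*}
As $N\to\infty$, the least relative errors in $V_j$ are asymptotic to $j\out_j$ and $j\ins_j$. Our first theorem is uniform in all three parameters.

\begin{theorem}\label{thm:order}
There are absolute constants $c,C>0$ such that for all $1\le j\le n$ and $N\ge n+1$,
\begin{equation}\label{eq:lower}
\out_j(n,N)\ \ge\ \ins_{n+1-j}(n,N)\ \ge\ \frac cn\,\ln\Big(\frac{en}{j}\Big)\,\NN .
\end{equation}
If $N\ge C^n$, then
\begin{equation}\label{eq:upper}
\out_j(n,N)\ \le\ \frac Cn\,\min\Big\{\frac nj,\ \ln\frac{en}{j}+\ln\ln(en)\Big\}\,\NN .
\end{equation}
\end{theorem}

The indices $j=1,2,n-1,n$ settle the three classical functionals.

\begin{corollary}\label{cor:classical}
Let $N\ge C^n$. The following hold up to absolute constant factors.
\begin{enumerate}
\item Among polytopes $Q\supset B_n$ with at most $N$ vertices, the least relative excess of volume and the least relative excess of surface area are both $\NN$. The least relative excess of mean width is $\frac{\ln n}{n}\NN$.
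\item Among polytopes $P\subset B_n$ with at most $N$ facets, the least values of $\ln(|B_n|/|P|)$ and of $\ln(|\partial B_n|/|\partial P|)$ are both $(\ln n)\NN$. The least relative deficit of mean width is $\frac1n\NN$.
\end{enumerate}
\end{corollary}

Our second theorem identifies the constant in front of the logarithm.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that for all $1\le j\le n$,
\[
\ln\frac nj-C\le\liminf_{N\to\infty}\,n\NP\ins_{n+1-j}(n,N)\le\limsup_{N\to\infty}\,n\NP\out_j(n,N)\le\ln\frac nj+\ln\ln(en)+C.
\]
\end{theorem}

For example, if $j=n^{a+o(1)}$ with $0\le a<1$, both middle terms equal $(1-a+o(1))\ln n$ as $n\to\infty$.

\begin{remark}\label{rem:gap}
For every fixed $a>0$, the bounds \eqref{eq:lower} and \eqref{eq:upper} have the same order when $j\ge an$ and when $j\le n/(\ln n)^a$. We do not determine the order in the remaining window, where $n/j$ tends to infinity more slowly than every power of $\ln n$. There the two bounds differ by a factor $O(\ln\ln n)$.
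\end{remark}

\section{Prior work}

\subsection{The classical cases}
For inscribed polytopes with $N$ vertices, the relative volume error has order $n\NN$, by results of Gordon, Reisner and Sch\"utt \cite{GRS} and Mankiewicz and Sch\"utt \cite{MS}. The same order for circumscribed polytopes with $N$ facets follows from Gruber's asymptotic formula \cite{Gruber} and Zador's estimates \cite{Zador}. Besau, Hoehner and Kur \cite{BHK} extended both results to all intrinsic volumes.

Without a containment condition, the symmetric volume difference has relative order $\NN$ for $N$ facets \cite{LSW,Kur}. For $N$ vertices, Gorodzha, Hoehner and Kur \cite{GHK} recently found the order $n^{-1/2}\NN$, improving bounds from \cite{Bor,LSW}.

\subsection{The two remaining cases}
The closest earlier work is that of Milo \cite{Milo} on the mean width of inscribed polytopes with $N$ facets. He proved that $\ins_1(n,N)\ge\frac cn\NN$, which is the case $j=n$ of the second inequality in \eqref{eq:lower}. Using the sphere coverings of B\"or\"oczky and Wintsche \cite{BW}, he showed that this is sharp up to a logarithmic factor when $N\ge C^n$. By Alexandrov's inequalities and polarity, his lower bound passes to all $\ins_j$ and $\out_j$, but without the logarithm in \eqref{eq:lower}. We know of no earlier lower bound containing this logarithm, and of no construction that attains the order $\NN$ in Corollary \ref{cor:classical}(1).

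Like Milo, we combine the second moment of a simplex, Borell's lemma and a union bound over caps, and one of our two constructions starts from the coverings of \cite{BW}. The logarithm comes from applying the first three tools to random projections of every dimension and adding up the gains. The other construction is based on the Coxeter triangulation of type $\widetilde A_n$ (see \cite{CS}), and its error function is Watson's statistic \cite{Watson}.

\section{Discussion: The role of sphere coverings}

The table lists the order of the least relative error, divided by $\NN$, as $N\to\infty$.

\begin{center}
\begin{tabular}{|l|c|c|c|l|}
\hline
 & Volume & Surface area & Mean width & \\ \hline
Inscribed, $N$ vertices & $n$ & $n$ & $1$ & \cite{BHK}\\ \hline
Circumscribed, $N$ facets & $n$ & $n$ & $1$ & \cite{BHK}\\ \hline
Circumscribed, $N$ vertices & $1$ & $1$ & $(\ln n)/n$ & Cor.~\ref{cor:classical}\\ \hline
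Inscribed, $N$ facets & $\ln n$ & $\ln n$ & $1/n$ & Cor.~\ref{cor:classical}\\ \hline
\end{tabular}
\end{center}

Subsection \ref{sec:cover} shows that a covering of the sphere by small equal caps, of density at most $\vartheta$ with $\vartheta\ge n$, gives the upper bound $\ln(\vartheta/j)+O(1)$ in Theorem \ref{thm:sharp}, provided that $\vartheta$ is at most polynomial in $n$. The term $\ln\ln n$ is therefore due only to the best known density being of order $n\ln n$. Coverings of density $O(n)$, the order of the Coxeter--Few--Rogers lower bound \cite{CFR}, would close the window in Remark \ref{rem:gap}. For $j$ proportional to $n$ the Coxeter construction avoids this issue, which suggests the following question.

\begin{ques}
Is \eqref{eq:lower} sharp up to an absolute constant for all $1\le j\le n$ and $N\ge C^n$?
\end{ques}

\subsection*{Background and notation}
Throughout, $\eps:=N^{-1/(n-1)}$, and $c,C,C_0$ are positive absolute constants. We write $|\cdot|$ for the Euclidean norm and for volume in the appropriate dimension. The orthogonal projection onto a subspace $F$ is $\pi_F$, and $K|F:=\pi_FK$. If $0$ is interior to $K$, then $h_K$, $\rho_K$ and $K^\circ$ are its support function, radial function and polar body. Kubota's formula \cite{Schneider} in polar coordinates reads
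\begin{equation}\label{eq:kubota}
r_j(K)^j=\E\,\rho_{K|F}(\theta)^j,
\end{equation}
where $F$ is a uniform $j$-dimensional subspace and $\theta$ is a uniform unit vector of $F$.

A cap of angular radius $\varphi\le\pi/2$ in $\Sp$ has normalized measure
\[
s(\varphi)=\frac{(n-1)|B_{n-1}|}{n|B_n|}\int_0^{\sin\varphi}\frac{t^{n-2}}{\sqrt{1-t^2}}\,dt .
\]
Hence $s(\varphi)/\sin^{n-1}\varphi$ is increasing in $\varphi$, and
\begin{equation}\label{eq:cap}
\frac1{\sqrt{2\pi n}}\le\frac{s(\varphi)}{\sin^{n-1}\varphi}\le\frac12 .
\end{equation}

Let $x=\sum_a\lambda_av_a$ be uniform in a $k$-simplex with vertices $v_0,\dots,v_k$. Then $\E\lambda_a\lambda_b=\frac{1+\delta_{ab}}{(k+1)(k+2)}$. So for every point $o$ and every Euclidean norm $\|\cdot\|$,
\begin{equation}\label{eq:simplex}
\E\|x-o\|^2=\frac{\sum_a\|v_a-o\|^2+\|\sum_a(v_a-o)\|^2}{(k+1)(k+2)} .
\end{equation}
Taking $o=\E x$ gives
\begin{equation}\label{eq:simplex2}
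\E\sum_a\lambda_a|v_a-x|^2=(k+1)\,\E|x-\E x|^2 .
\end{equation}

\section{Auxiliary lemmas}

We quote two results. The first is the form of Borell's lemma due to Lov\'asz and Simonovits \cite{LS} and Gu\'edon \cite{Guedon}.

\begin{lemma}\label{lem:borell}
If $\mu$ is a log-concave probability measure on $\R^n$, $D$ is an origin-symmetric convex body and $t\ge1$, then $1-\mu(tD)\le(1-\mu(D))^{(t+1)/2}$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.1]{BW}}]\label{lem:BW}
Let $n\ge4$ and $0<\varphi<\pi/2$. Then $\Sp$ has a covering by caps of radius $\varphi$ in which no point is covered more than $400n\ln n$ times.
\end{lemma}

Lemma \ref{lem:borell} yields a dichotomy for simplices.

\begin{lemma}\label{lem:double}
Let $S\subset\R^n$ be a $k$-simplex with $k\ge1$, let $o\in\R^n$, and let $\|\cdot\|$ be a Euclidean norm. Put $S_t:=\{x\in S:\|x-o\|\le t\}$. Then $|S_5|\ge2|S_1|$, or some vertex $v$ of $S$ satisfies $\|v-o\|^2\le100(k+2)$.
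\end{lemma}

\begin{proof}
We may assume $|S_1|>0$. If $4|S_1|\le|S|$, choose $t$ with $|S_t|=4|S_1|$. Lemma \ref{lem:borell} for the uniform measure on $S_t-o$ gives $|S_5|\ge(1-(3/4)^3)|S_t|\ge2|S_1|$.

Otherwise apply Lemma \ref{lem:borell} to a uniform point $x$ of $S$. It gives $\Pr(\|x-o\|>t)\le(3/4)^{t/2}$ for $t\ge1$. Thus $\E\|x-o\|^2\le1+8/\ln^2(4/3)\le100$, and \eqref{eq:simplex} provides the vertex.
\end{proof}

The next identity measures the growth of the radial function when one dimension is projected away.

\begin{lemma}\label{lem:step}
Let $K\subset\R^d$, $d\ge2$, be a polytope with $0$ in its interior, and let $(\theta,u)$ be a uniform orthonormal pair. Let $\alpha$ be the angle between $\theta$ and the outer normal of $K$ at $\rho_K(\theta)\theta$. Then for every real $p\ne0$,
\begin{equation}\label{eq:step}
\frac{\E\rho_{K|u^\perp}(\theta)^p-\E\rho_K(\theta)^p}{p}=\E\Big[\rho_K(\theta)^p\,\psi_p\big(\arctan(|w|\tan\alpha)\big)\Big].
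\end{equation}
Here $w$ is a coordinate of an independent uniform point of $\mathbb S^{d-2}$, and
\[
\psi_p(a):=\int_0^a\frac{G_p(t)}{\cos^2t}\,dt,\qquad G_p(t):=\int_0^t\cos^ps\,ds .
\]
If $p=\pm n$ and $0<b\le n^{-1/2}$, the right side of \eqref{eq:step} is at least
\begin{equation}\label{eq:step2}
\frac{b^2}{192}\,\E\big[\rho_K(\theta)^p\,\mathbf 1_{\{\tan\alpha\ge b\sqrt d\}}\big].
\end{equation}
\end{lemma}

\begin{proof}
Condition on the plane $\Pi=\spn(\theta,u)$ and put $L=K\cap\Pi$. Then $\theta$ is uniform on the unit circle of $\Pi$, $\rho_K(\theta)=\rho_L(\theta)$ and $\rho_{K|u^\perp}(\theta)=h_L(\theta)$.

Run once through the closed curve of pairs formed by a boundary point of $L$ and an outer unit normal at that point. Let $(\rho,\tau)$ be the polar coordinates of the point, let $\phi$ be the polar angle of the normal, and let $a=\phi-\tau\in(-\pi/2,\pi/2)$. Along this curve $h_L(\phi)=\rho\cos a$ and $d\rho=-\rho\tan a\,d\tau$. Integration by parts gives
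\[
\int_0^{2\pi}h_L^p\,d\phi=\oint\rho^p\cos^pa\,d\tau+\oint\rho^p\,dG_p(a)=\int_0^{2\pi}\rho^p\big(\cos^pa+p\,G_p(a)\tan a\big)\,d\tau .
\]
The last bracket equals $1+p\,\psi_p(|a|)$, as one sees by differentiating in $a$. The normal of $L$ is parallel to the projection onto $\Pi$ of the normal of $K$. Since $u$ is uniform in $\theta^\perp$ given $\theta$, we get $\tan|a|=|w|\tan\alpha$. This proves \eqref{eq:step}.

We have $\E w^2=1/(d-1)$ and $\E w^4\le3(\E w^2)^2$. By the Paley--Zygmund inequality, $w^2\ge1/(2d)$ with probability at least $1/12$. If this holds and $\tan\alpha\ge b\sqrt d$, then $|a|\ge\arctan(b/\sqrt2)\ge b/2$. Finally $\cos^ps\ge1/2$ on $[0,b/2]$, so $\psi_p(|a|)\ge b^2/16$.
\end{proof}

\section{Proof of Theorem \ref{thm:order}}

\subsection{A chain of random radii}\label{sec:chain}
Let $Q\supset B_n$ be a polytope with at most $N$ vertices, and let $\theta,u_1,\dots,u_{n-1}$ be a uniform orthonormal basis. For $1\le i\le n$ put
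\[
F_i:=\spn(\theta,u_1,\dots,u_{i-1}),\qquad E_i:=\spn(\theta,u_i,\dots,u_{n-1}),
\]
and define
\[
R_i:=\rho_{Q|F_i}(\theta)=\max_{x\in Q\cap E_i}\langle x,\theta\rangle=\frac1{\rho_{Q^\circ|E_i}(\theta)} .
\]
The middle equality holds because $E_i=\R\theta\oplus F_i^\perp$. The last holds because $Q^\circ|E_i$ is the polar of $Q\cap E_i$ in $E_i$. Clearly $R_1\ge\dots\ge R_n\ge1$.

Almost surely the maximizer $x_i\in Q\cap E_i$ is unique, and so is the outer normal of $Q|F_i$ at $R_i\theta$. Let $\alpha_i$ be the angle between $\theta$ and this normal, and let $\beta_i$ be the angle between $\theta$ and $x_i$. Note that $\beta_n=0$, and that $x_i$ is an outer normal of $Q^\circ|E_i$ at $\theta/R_i$. Lemma \ref{lem:step} can therefore be applied in two ways.
\begin{itemize}
\item[(a)] For $i\ge2$, condition on $F_i$ and take $K=Q|F_i$, $u=u_{i-1}$, $d=i$. The two radii are $R_i$ and $R_{i-1}$, and the angle is $\alpha_i$.
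\item[(b)] For $i<n$, condition on $E_i$ and take $K=Q^\circ|E_i$, $u=u_i$, $d=n+1-i$. The two radii are $1/R_i$ and $1/R_{i+1}$, and the angle is $\beta_i$.
\end{itemize}

By \eqref{eq:kubota},
\begin{equation}\label{eq:radii}
r_j(Q)^j=\E R_j^{\,j},\qquad r_{n+1-j}(Q^\circ)^{n+1-j}=\E R_j^{-(n+1-j)} .
\end{equation}
Monotonicity of power means now gives
\begin{equation}\label{eq:means}
\ln r_j(Q)\ \ge\ -\ln r_{n+1-j}(Q^\circ)\ \ge\ -\tfrac1n\ln\E R_j^{-n}.
\end{equation}
Inequalities like the first one go back to Firey \cite{Firey}. It shows that $\out_j\ge\ins_{n+1-j}$.

In the definition of $\ins_j$ we may assume that $0$ is interior to $P$. Indeed, translate the circumcenter of $P$, which lies in $P$, to the origin, and then make an arbitrarily small contraction and translation. Then $P=Q^\circ$ with $Q$ as above. Thus \eqref{eq:lower} will follow once we show that $\mu_i:=\E R_i^{-n}$ satisfies
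\begin{equation}\label{eq:goal}
-\ln\mu_j\ge c\,\eps^2\ln(en/j).
\end{equation}

\subsection{The two angles are often not both small}
Put $\eta:=10^{-4}\eps$ and
\[
A_i:=\{n\tan^2\alpha_i\le\eta^2\text{ and }i\tan^2\beta_i\le\eta^2\}.
\]

\begin{lemma}\label{lem:angles}
For $2\le i\le n$ we have $\E[R_i^{-n}\mathbf 1_{A_i}]\le\frac34\mu_i+200^{-(n-1)}$.
\end{lemma}

\begin{proof}
Condition on $F=F_i$. Triangulate the facets of $Q|F$ without new vertices, and lift each vertex of $Q|F$ to a vertex of $Q$. Each simplex of the triangulation is then the bijective image of an $(i-1)$-simplex $S\subset Q$. If $R_i\theta\in\pi_FS$, its lift lies in $Q\cap E_i$ and attains the maximum, so almost surely it is $x_i$.

Fix $S$. Let $\nu\in F$ be the outer unit normal of $\pi_FS$, let $h$ be the distance of its affine hull from the origin, and put $o=h\nu$. When $x_i\in S$,
\[
R_i=\frac h{\cos\alpha_i},\qquad|\pi_F(x_i-o)|=h\tan\alpha_i,\qquad|\pi_{F^\perp}(x_i-o)|=R_i\tan\beta_i .
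\]
Radial projection from $\pi_FS$ to the unit sphere of $F$ has Jacobian $h/R_i^{\,i}$. So the measure
\[
\kappa(D):=\E[R_i^{-n}\mathbf 1_{\{x_i\in D\}}\mid F],\qquad D\subset S,
\]
has a density proportional to $\cos^{n+i}\alpha_i$. Apply Lemma \ref{lem:double} with the norm
\[
\|y\|^2:=\frac{n|\pi_Fy|^2+i|\pi_{F^\perp}y|^2}{3\eta^2h^2}.
\]
On $A_i\cap\{x_i\in S\}$ we have $R_i^2\le2h^2$, and hence $x_i\in S_1$.

Suppose first that $|S_5|\ge2|S_1|$. On $S_5$ we have $n\tan^2\alpha_i\le75\eta^2$, so $\cos^{n+i}\alpha_i\ge e^{-75\eta^2}\ge2/3$. It follows that $\kappa(S_1)\le\frac34\kappa(S_5)\le\frac34\kappa(S)$. After summing over $S$ and averaging over $F$, these simplices contribute at most $\frac34\mu_i$.

Otherwise $S$ has a vertex $v$ with $|v-o|^2\le300\eta^2h^2(i+1)/i\le(22\eta h)^2$. Then $|v/|v|-\nu|\le44\eta$. On $A_i\cap\{x_i\in S\}$ we also have $|\theta-\nu|\le\eta$, so $\theta$ is within distance $45\eta$ of the direction of a vertex of $Q$. By \eqref{eq:cap} and a union bound, this has probability at most $N(45\eta)^{n-1}\le200^{-(n-1)}$. Since $R_i\ge1$, the lemma follows.
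\end{proof}

\subsection{Concluding the lower bound}
If $\mu_j\le1/(en)$, then \eqref{eq:goal} holds for any $c\le1$. Otherwise $\mu_i\ge\mu_j\ge8\cdot200^{-(n-1)}$ for all $i\ge j$, and Lemma \ref{lem:angles} gives
\begin{equation}\label{eq:often}
\E[R_i^{-n}\mathbf 1_{A_i^c}]\ge\mu_i/8,\qquad\max(j,2)\le i\le n .
\end{equation}

Let $j<i<n$ and $b=\eta/\sqrt{ni}$. Use \eqref{eq:step2} in situation (a) with $p=-n$, and in situation (b) with $p=n$. This gives
\begin{align*}
\mu_i-\mu_{i-1}&\ge\frac{\eta^2}{192\,i}\,\E[R_i^{-n}\mathbf 1_{\{n\tan^2\alpha_i\ge\eta^2\}}],\\
\mu_{i+1}-\mu_i&\ge\frac{\eta^2}{192\,i}\,\E[R_i^{-n}\mathbf 1_{\{i\tan^2\beta_i\ge\eta^2\}}].
\end{align*}
Add these inequalities and use \eqref{eq:often} and $\mu_i\ge\mu_{i-1}$. We obtain $\ln\mu_{i+1}-\ln\mu_{i-1}\ge c\eta^2/i$. Summing over $i$,
\[
2(\ln\mu_n-\ln\mu_j)\ge c\eta^2\sum_{j<i<n}\frac1i .
\]

It remains to bound $\mu_n$. Since $Q\supset B_n$, we have $R_n\ge1/\cos\alpha_n$. Since $\beta_n=0$, on $A_n^c$ we get $R_n^n\ge(1+\eta^2/n)^{n/2}\ge1+\eta^2/2$. Therefore
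\[
1-\mu_n=\E[R_n^{-n}(R_n^n-1)]\ge\eta^2\mu_n/16,
\]
and so $-\ln\mu_n\ge c\eta^2$. As $\ln(en/j)\le2+\sum_{j<i<n}1/i$, this proves \eqref{eq:goal} and hence \eqref{eq:lower}.

\subsection{A construction from the Coxeter triangulation}
Put $m=n+1$ and identify $\R^n$ with $H=\{x\in\R^m:\sum_ax_a=0\}$. On $H$ we have $|x|^2=\frac1m\sum_{a<b}(x_a-x_b)^2$. With $\{t\}$ denoting the fractional part, let
\[
\omega(t):=\{t\}(1-\{t\})=\frac16-\sum_{k\ge1}\frac{\cos2\pi kt}{\pi^2k^2}.
\]
For $x\in\R^m$ define
\begin{equation}\label{eq:watson}
g(x):=\frac m{12}-\frac1m\sum_{a<b}\omega(x_a-x_b)=\frac1{12}\sum_{k\ge1}\frac{6}{\pi^2k^2}\cdot\frac{|\Sigma_k(x)|^2}{m},
\end{equation}
where $\Sigma_k(x):=\sum_a\exp(2\pi\sqrt{-1}\,kx_a)$. The two expressions show that $0\le g\le m/12$.

The function $t^2+\omega(t)$ is the piecewise linear interpolant of $t^2$ at the integers. Hence, for each $z\in\R^m$, the function $f_z(x):=|x|^2-g(x+z)$ is convex and piecewise affine on $H$. Its breaks lie on the hyperplanes where two coordinates of $x+z$ agree modulo $1$. For $r\ge1$, the set
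\[
Q_z:=\{x\in H:f_z(x)\le r^2m\}
\]
is therefore a polytope, and $r\sqrt m\,B_n\subset Q_z\subset(r+\frac12)\sqrt m\,B_n$.

\begin{lemma}\label{lem:coxeter}
Every $Q_z$ has at most $(C_0r)^{n-1}$ vertices. For some $z$,
\[
|Q_z|\le\Big(1-\frac1{24r^2}\Big)^{-1}|r\sqrt m\,B_n| .
\]
\end{lemma}

\begin{proof}
Let $y$ be a vertex of $Q_z$. Group the indices $a$ according to the residue of $y_a+z_a$ modulo $1$. Near $y$, the function $f_z$ is affine along the span of the vectors $\pi_H\mathbf 1_I$, where $I$ runs over the groups. If there were three or more groups, this span would have dimension at least two. Then $f_z$ would be constant on a segment centered at $y$, which is impossible.

So $y=v+t\,\pi_H\mathbf 1_I$ with $v\in\pi_H(\Z^m-z)$, $I\subset\{1,\dots,m\}$ and either $I=\emptyset$ or $0<t<1$. Since $f_z$ is affine on the segment $0\le t\le1$, each pair $(v,I)$ accounts for at most one vertex.

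We have $|\pi_H\mathbf 1_I|\le\sqrt m/2$. The lattice $\pi_H\Z^m$ has covolume $m^{-1/2}$ and covering radius at most $\sqrt m/2$. So the Voronoi cell of $v$ lies in the shell $(r-1)\sqrt m\le|x|\le(r+\frac32)\sqrt m$. The number of vertices is thus at most
\[
2^m\cdot\sqrt m\cdot n|B_n|\cdot\tfrac52\sqrt m\,\big(\tfrac52r\sqrt m\big)^{n-1}\le(C_0r)^{n-1},
\]
where we used $|B_n|\le(2\pi e/n)^{n/2}$.

Now let $z$ be uniform in $[0,1]^m$. For each $x$, the variable $g(x+z)$ has the law of $g(z)$. By Fubini's theorem,
\[
\E|Q_z|=|B_n|\,\E(r^2m+g(z))^{n/2}\le|r\sqrt m\,B_n|\;\E e^{g(z)/(2r^2)} .
\]
The moment $\E|\Sigma_k(z)|^{2p}$ counts the pairs of $p$-tuples of indices that are rearrangements of each other, so it is at most $p!\,m^p$. Hence $\E\exp(s|\Sigma_k(z)|^2/m)\le(1-s)^{-1}$ for $0\le s<1$. The weights $6/(\pi^2k^2)$ in \eqref{eq:watson} sum to one, so Jensen's inequality with $s=1/(24r^2)$ completes the proof.
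\end{proof}

For $N\ge C^n$ we may take $r=1/(C_0\eps)\ge1$. After rescaling we obtain a polytope $Q\supset B_n$ with at most $N$ vertices and $\ln(|Q|/|B_n|)\le C\eps^2$. Since $Q\supset B_n$, monotonicity of mixed volumes \cite{Schneider} gives
\[
r_j(Q)^j=\frac{V(Q[j],B_n[n-j])}{|B_n|}\le\frac{|Q|}{|B_n|}.
\]
Thus $\out_j(n,N)\le C\eps^2/j$, which is the first bound in \eqref{eq:upper}. For $n\le3$ it implies the second bound as well.

\subsection{A construction from a sphere covering}\label{sec:cover}
Let $n\ge4$, $\vartheta:=400n\ln n$ and $N\ge C^n$. Define $\varphi$ by $Ns(\varphi)=\vartheta$, and put $\gamma:=\tan^2\varphi/(n-1)$. By \eqref{eq:cap},
\begin{equation}\label{eq:phi}
\sin\varphi\le(\sqrt{2\pi n}\,\vartheta)^{1/(n-1)}\eps\le C_0\eps .
\end{equation}
In particular $2n\gamma\le1/2$ if $C$ is large. Lemma \ref{lem:BW} gives a covering by at most $N$ caps of radius $\varphi$, with centers $y_a$. Put $v_a:=y_a/\cos\varphi$ and $Q:=\conv\{v_a\}$. Then $h_Q\ge1$ on $\Sp$, so $Q\supset B_n$.

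\begin{lemma}\label{lem:cover}
For $1\le j\le n$ we have $\displaystyle\ln r_j(Q)\le\frac{\gamma}{1-2j\gamma}\ln\frac{16\vartheta}{j}$.
\end{lemma}

\begin{proof}
We use the notation of Subsection \ref{sec:chain}. Put $T_a:=(\langle v_a,\theta\rangle-1)/\gamma$. If $T_a>t\ge0$, then the angle $\varphi_a$ between $\theta$ and $y_a$ satisfies $\varphi_a<\varphi$ and
\[
\sin^2\varphi_a<1-(1+2\gamma t)\cos^2\varphi=\Big(1-\frac{2t}{n-1}\Big)\sin^2\varphi .
\]
By the monotonicity of $s(\varphi)/\sin^{n-1}\varphi$, we get $\sum_a\Pr(T_a>t)\le\vartheta e^{-t}$. Let
\[
t_0:=\ln(\vartheta/j),\qquad Z:=\sum_a\big(e^{(T_a-t_0)_+/2}-1\big).
\]
Then $\E Z\le\int_0^\infty\frac12e^{t/2}\,je^{-t}\,dt=j$.

Triangulate the facets of $Q|F_j$ without new vertices. Write $R_j\theta=\sum_{a\in I}\lambda_a\pi_{F_j}v_a$, where $I$ indexes the $j$ vertices of the simplex containing $R_j\theta$. Two applications of Jensen's inequality give
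\[
\tfrac12\sum_{a\in I}\lambda_a(T_a-t_0)_+\le\ln\sum_{a\in I}e^{(T_a-t_0)_+/2}+\sum_{a\in I}\lambda_a\ln\lambda_a\le\ln(j+Z)+\ln\sum_{a\in I}\lambda_a^2 .
\]
Since $R_j=1+\gamma\sum_{a\in I}\lambda_aT_a$, it follows that
\begin{equation}\label{eq:pointwise}
\ln R_j\le\gamma\Big[t_0+2\ln(1+Z/j)+2\ln\Big(j\sum_{a\in I}\lambda_a^2\Big)\Big].
\end{equation}

Let $M:=\E R_j^{\,j}\ge1$, and let $\E^*$ denote expectation with respect to the density $R_j^{\,j}/M$. Put $X:=\E^*\ln R_j$. This density cancels the Jacobian of the radial projection. So, given $F_j$ and $I$, the vector $\lambda$ is uniform on the simplex under the new measure, and $\E^*[j\sum_a\lambda_a^2]=2j/(j+1)\le2$. By Jensen's inequality,
\[
\E^*\ln(1+Z/j)\le\ln\E(1+Z/j)+\E^*\ln(R_j^{\,j}/M)\le\ln2+jX .
\]
Taking $\E^*$ in \eqref{eq:pointwise} yields $X\le\gamma(t_0+\ln16+2jX)$. Relative entropy is nonnegative, so $\ln M\le jX$. By \eqref{eq:radii}, $\ln r_j(Q)\le X$, and the lemma follows.
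\end{proof}

By \eqref{eq:phi} we have $\gamma\le C\eps^2/n$. So Lemma \ref{lem:cover} gives the second bound in \eqref{eq:upper}, and Theorem \ref{thm:order} is proved. \qed

\section{Proof of Theorem \ref{thm:sharp}}

In this section $n$ and $j$ are fixed, and $o(\cdot)$ and $O(\cdot)$ refer to $N\to\infty$. For $n\le3$ the theorem follows from Theorem \ref{thm:order}, so let $n\ge4$. By \eqref{eq:phi},
\[
\limsup_{N\to\infty}\frac{n\gamma}{\eps^2}\le1+\frac{C\ln n}{n}.
\]
The upper bound therefore follows from Lemma \ref{lem:cover}. The middle inequality is contained in \eqref{eq:lower}. We turn to the lower bound.

\subsection{Reduction to small angles}
Choose polytopes $Q=Q_N\supset B_n$ with at most $N$ vertices such that
\[
-\ln r_{n+1-j}(Q^\circ)=\ins_{n+1-j}(n,N)+o(\eps^2).
\]
This quantity is $O(\eps^2)$. A proper compact convex subset of $B_n$ has strictly smaller intrinsic volumes. So Blaschke's selection theorem gives $Q^\circ\to B_n$, and hence $Q\to B_n$. Consequently $R_i\to1$ and $\alpha_i,\beta_i\to0$ uniformly.

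For $2\le i\le n$ put $D_i:=\E R_i^{-1}-\E R_{i-1}^{-1}\ge0$, and put $D_{n+1}:=0$. By \eqref{eq:radii},
\begin{equation}\label{eq:sumD}
-\ln r_{n+1-j}(Q^\circ)=(1+o(1))(1-\E R_j^{-1})\ge(1+o(1))\sum_{i=j+1}^nD_i .
\end{equation}
In particular $D_i=O(\eps^2)$ for $i>j$.

Fix $i$ with $j<i\le n$, and write $k=i-1$ and $l=n-i$. Use \eqref{eq:step} in situation (a) with $p=-1$, and in situation (b) with $p=1$. Since $\psi_p(a)\sim a^2/2$ as $a\to0$ and $\E w^2=1/(d-1)$,
\begin{equation}\label{eq:ab}
\E\tan^2\alpha_i=2kD_i+o(\eps^2),\qquad\E\tan^2\beta_i=2lD_{i+1}+o(\eps^2).
\end{equation}
For $i=n$ the second relation is trivial.

\subsection{Averaging over the subspace}
Weights of the kind that appear in the next lemma are familiar from the theory of flag measures \cite{HTW}. We include a proof.

\begin{lemma}\label{lem:flag}
Let $T\subset\R^n$ be a subspace of dimension $k$, and let $F$ be a uniform subspace of dimension $k+1$. Let $\R\nu=F\cap T^\perp$ and $F'=F\cap\nu^\perp$, and put $T'=T^\perp\cap\nu^\perp$. Let $J$ be the Jacobian of $\pi_F$ on $T$. Then
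\[
\frac{\E[J\,\pi_{F'}\mid\R\nu]}{\E[J\mid\R\nu]}=\frac{k+2}{n+1}\,\pi_T+\frac{k}{n+1}\,\pi_{T'} .
\]
\end{lemma}

\begin{proof}
The case $k=n-1$ is trivial. Otherwise generate $F$ by the columns of a standard Gaussian $n\times(k+1)$ matrix, whose first $k$ rows correspond to $T$. Multiply it on the right by a random orthogonal matrix, which depends only on these $k$ rows and on independent randomness, and whose first $k$ columns form a uniform orthonormal basis of their span.

The top block becomes $(A\ \,0)$. By the linear Blaschke--Petkantschin formula \cite[Section 7.2]{SW}, the $k\times k$ matrix $A$ has the standard Gaussian law weighted by $|\det A|$. The bottom block remains standard Gaussian and is independent of $A$, and its last column spans $\R\nu$. So, given $\R\nu$, the subspace $F'$ is the column span of $\binom AB$, where $B$ is an independent standard Gaussian $l\times k$ matrix with columns in $T'$.

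We have $|\det A|=J\det(A^{\mathsf T}A+B^{\mathsf T}B)^{1/2}$. The column span of an unweighted Gaussian matrix is independent of its Gram matrix. Therefore, after the additional weighting by $J$, the subspace $F'$ has the law of the column span of $\binom AB$ with $A$ weighted by $(\det A)^2$. Under this weight, $A^{\mathsf T}A$ is a Wishart matrix with $k+2$ degrees of freedom.

The matrix $A^{\mathsf T}A+B^{\mathsf T}B$ is then distributed as a sum of $k+2+l=n+1$ independent and identically distributed matrices of rank one. By symmetry, the weighted mean of
\[
\tr(\pi_T\pi_{F'})=\tr\big(A^{\mathsf T}A\,(A^{\mathsf T}A+B^{\mathsf T}B)^{-1}\big)
\]
is $k(k+2)/(n+1)$. The weighted mean of $\pi_{F'}$ is invariant under the orthogonal groups of $T$ and of $T'$, vanishes on $\nu$, and has trace $k$. This determines it.
\end{proof}

Almost surely, each facet of $Q|F_i$ is the bijective image of a $k$-face $G$ of $Q$. Let $T$ be the direction space of $G$. The face $G$ occurs precisely when the line $F_i\cap T^\perp$ contains a unit vector $\nu$ in the relative interior of the normal cone of $G$. This condition depends only on the line.

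Given $F_i$, the density of $x_i$ on $G$ is $Jh/(i|B_i|R_i^{\,i})$, where $h=h_Q(\nu)$. Here $h/R_i^{\,i}=1+o(1)$ uniformly. So, up to a factor $1+o(1)$ in the density, the following holds given $G$ and $\nu$: the point $x_i$ is uniform in $G$, and it is independent of $F'=F_i\cap\nu^\perp$, which has the weighted law of Lemma \ref{lem:flag}.

Put
\[
z:=x_i-h\nu\in\nu^\perp,\qquad U:=\E|\pi_Tz|^2,\qquad U':=\E|\pi_{T'}z|^2 .
\]
We have $|\pi_{F'}z|=h\tan\alpha_i$ and $|z-\pi_{F'}z|=R_i\tan\beta_i$. Lemma \ref{lem:flag} therefore gives
\[
\E\tan^2\alpha_i=(1+o(1))\frac{(k+2)U+kU'}{n+1},\qquad\E\tan^2\beta_i=(1+o(1))\frac{lU+(l+2)U'}{n+1}.
\]
Eliminate $U'$ and use \eqref{eq:ab}. Since $k+l+2=n+1$, the result is
\begin{equation}\label{eq:U}
U=k(l+2)D_i-klD_{i+1}+o(\eps^2).
\end{equation}

\subsection{A recursion for the increments}
Let $\zeta$ be the distance from $\theta$ to the nearest ray through a vertex of $Q$. By \eqref{eq:cap}, $\Pr(\zeta\le t)\le Nt^{n-1}$ for $t<1$. Hence
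\[
\E\zeta^2\ge\int_0^\eps2t(1-Nt^{n-1})\,dt=\frac{n-1}{n+1}\,\eps^2=:\delta .
\]
Triangulate the $k$-faces of $Q$ without new vertices, and write $x_i=\sum_a\lambda_av_a$ in the simplex that contains it. Since $R_i\ge1$,
\[
\zeta^2\le\sum_a\lambda_a|v_a-R_i\theta|^2=\sum_a\lambda_a|v_a-x_i|^2+R_i^2\tan^2\beta_i .
\]
For a uniform point $x$ of such a simplex, $\E|x-\E x|^2\le\E|\pi_T(x-h\nu)|^2$. So \eqref{eq:simplex2} and \eqref{eq:ab} give $\delta\le(k+1)U+2lD_{i+1}+o(\eps^2)$. Inserting \eqref{eq:U}, we obtain for $j<i\le n$
\begin{equation}\label{eq:recursion}
\delta\le i(i-1)(n-i+2)D_i-(i-2)(i+1)(n-i)D_{i+1}+o(\eps^2).
\end{equation}

For $i\ge3$ put
\[
W_i:=\frac{i(n-i+1)(n-i+2)}{i-2}\,D_i ,
\]
so that $W_{n+1}=0$. Let $\max(j,2)<i\le n$. Multiplying \eqref{eq:recursion} by $\frac{n-i+1}{(i-1)(i-2)}$ gives
\[
W_i-W_{i+1}\ge\delta\Big(\frac{n}{(i-1)(i-2)}-\frac1{i-2}\Big)-o(\eps^2).
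\]
Summing from $i$ to $n$,
\[
W_i\ge\delta\Big(\frac n{i-2}-3-\ln\frac n{i-2}\Big)-o(\eps^2).
\]
Since $D_i\ge\frac{i-2}{in^2}W_i$, it follows that
\[
D_i\ge\frac\delta n\Big[\frac1i-\frac1n\Big(3+\ln\frac n{i-2}\Big)\Big]-o(\eps^2).
\]
We sum this over $\max(j,2)<i\le n$ and use $\sum_{q=1}^n\ln(n/q)\le n$. This yields
\[
\sum_{i=j+1}^nD_i\ge\frac\delta n\Big(\ln\frac n{3j}-4\Big)-o(\eps^2).
\]
Finally, $\delta=(1-\frac2{n+1})\eps^2$ and $\frac2{n+1}\ln n\le1$. Together with \eqref{eq:sumD}, this proves the lower bound in Theorem \ref{thm:sharp}. \qed

\end{document}
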